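# Transverse Enhancement in Neutrino-Nucleus Scattering from the Pion-Exchange Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accelerator-based oscillation experiments require neutrino-nucleus cross sections at the few percent level. One of the least controlled ingredients is the interference between one-body and two-body currents, whose size and even sign differ among models. We show that, for the static $\Delta$ current and the leading chiral pion-exchange axial current, this interference obeys an exact sum rule. At large momentum transfer its charge-averaged transverse strength is $-4\kappa\langle V_\pi\rangle/A$, where $\langle V_\pi\rangle$ is the ground-state pion-exchange energy and $\kappa$ is a known combination of couplings. The result holds for any mass number and any correlations, and it gives a lower bound on the full transverse strength. We then determine the sign. For the usual pion exchange with vertex form factors it is negative in every spin-isospin saturated mean-field state. It is positive whenever pion exchange adds binding. We also derive the neutrino-antineutrino difference for $N\neq Z$ targets. Published ground-state energies give an axial interference of 19–30% in $^4$He, depending on the $\pi N\Delta$ coupling. All results refer to nonrelativistic nucleons and static currents.

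## 1. Introduction

Long-baseline neutrino experiments are increasingly limited by our knowledge of their nuclear targets. The quasielastic-like channel is a central example. The large cross section measured by MiniBooNE [1] was attributed by Martini *et al.* [2] to multinucleon (np-nh) excitations. These have since been calculated by Nieves *et al.* [3], Megias *et al.* [4] and many others.

In their review, Katori and Martini [5] found that these approaches had become compatible on the meson-exchange current (MEC) contribution. They located the main remaining differences in the nucleon-nucleon (NN) correlations and in the NN correlations-MEC interference. They also noted that the mass dependence had not been calculated for neutrinos.

The interference has been studied along three lines.

- **Correlated nuclei.** Leidemann and Orlandini [6] and Fabrocini [7] found that a sizable enhancement requires tensor correlations. Carlson *et al.* [8] related the excess in the transverse sum rule to the density of neutron-proton pairs. Lovato *et al.* [9] found a similar excess for weak currents, and Pastore *et al.* [10] analyzed the constructive interference in correlated pairs.
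- **Independent particles.** Casale *et al.* [11] proved that the $\Delta$ interference is negative in the nonrelativistic Fermi gas. From numerical comparisons they suggested that this persists in models without tensor correlations. Positive interferences have also been reported without explicit tensor correlations [12].
- **Between the two.** A recent independent-pair calculation finds that short-range correlations restore the enhancement [13].

To our knowledge, no exact relation fixing the size or sign of the interference in a correlated nucleus has been given. Here we derive one. Let $S$ be the charge-averaged transverse sum rule, normalized to one for free nucleons, and $I$ its one-body/two-body interference part. Then, at large momentum transfer,

$$
I=2\kappa u,\qquad S\ge(1+\kappa u)^2,\qquad u=-\frac{2\langle V_\pi\rangle}{A}. \tag{1}
$$

Like the Coulomb sum rule [14], Eq. (1) is a limit taken within the nonrelativistic theory. It constrains the integrated strength and does not replace a calculation of flux-integrated cross sections.

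We define the responses and currents in Section 2 and derive the sum rule in Section 3. The sign of the interference is the subject of Section 4. In Section 5 we turn to the neutrino-antineutrino difference, the mass dependence and the struck nucleon.

## 2. Nuclear response generalities

### 2.1 Transverse responses

We take the momentum transfer $\mathbf q$ along $z$ and denote the nucleon mass by $M$. Greek indices are spatial and $a,b,c$ refer to isospin, with $\tau^3=+1$ for protons. Repeated component indices are summed.

The transverse axial and isovector magnetic currents are proportional to $G_A\mathbf J_A$ and $i(G_M/2M)\,\mathbf q\times\mathbf J_V$, where

$$
J_X^{\alpha a}(\mathbf q)=\sum_{i=1}^A e^{i\mathbf q\cdot\mathbf r_i}\,j_{X,i}^{\alpha a},\qquad X=V,A. \tag{2}
$$

The charge channel is selected by $J^{\alpha e}=e_aJ^{\alpha a}$. We use $e=(1,i\eta,0)/\sqrt2$, with $\eta=+1$ for neutrinos and $\eta=-1$ for antineutrinos, and $e=(0,0,1)$ for the neutral channel. The responses and sum rules are

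$$
R^e_{XY}(q,\omega)=\sum_{\alpha=x,y}{\rm Re}\,\big\langle J_X^{\alpha e\dagger}\,\delta(\omega+E_0-H)\,J_Y^{\alpha e}\big\rangle,
\qquad
S^e_{XY}(q)=\frac1{2A}\int d\omega\,R^e_{XY}. \tag{3}
$$

All final states are included. The brackets denote the unpolarized ground state, with its center of mass in an isotropic wave packet. The sum rule does not involve $H$ and is defined for any normalized, rotationally invariant state. A symbol without the label $e$ is averaged over the three charge channels.

The transverse part of the charged-current cross section is

$$
\frac{d^2\sigma_T}{d\cos\theta\,d\omega}\propto
v_T\Big[\frac{q^2}{4M^2}G_M^2R^e_{VV}+G_A^2R^e_{AA}\Big]+\eta\,v_{T'}G_AG_MR^e_{VA}, \tag{4}
$$

with kinematic factors $v_T$ and $v_{T'}$ given in Ref. [5].

### 2.2 Two-body currents

We write the pion-exchange potential as

$$
V_\pi=\sum_{i<j}\boldsymbol\tau_i\!\cdot\!\boldsymbol\tau_j\;\sigma_i^\beta v^{\beta\gamma}(\mathbf r_{ij})\sigma_j^\gamma,
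\qquad
v=v_\parallel(r)\,\hat r\hat r+v_\perp(r)\,(1-\hat r\hat r). \tag{5}
$$

The functions $v_\parallel$ and $v_\perp$ are real and bounded, and otherwise arbitrary. One example is the Argonne form [15]. Another is the Fourier transform of

$$
\tilde v^{\beta\gamma}(\mathbf k)=-\frac{f^2}{m_\pi^2}\,\frac{k^\beta k^\gamma}{k^2+m_\pi^2}\,\Phi(k)^2, \tag{6}
$$

with a monopole or Gaussian form factor $\Phi$. Throughout, $V_\pi$ has the same regulator as the current.

The field that the other nucleons exert on nucleon $i$, and the pion-exchange energy of that nucleon, are

$$
F_i^{\beta b}=\sum_{j\ne i}v^{\beta\gamma}(\mathbf r_{ij})\,\sigma_j^\gamma\tau_j^b,
\qquad
U_i=\sigma_i^\beta\tau_i^bF_i^{\beta b},
\qquad
\sum_iU_i=2V_\pi. \tag{7}
$$

Both are Hermitian, and $F_i$ commutes with $\boldsymbol\sigma_i$ and $\boldsymbol\tau_i$. We consider currents of the form

$$
j_i^{\alpha a}=\sigma_i^\alpha\tau_i^a+\xi\,F_i^{\alpha a}
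+\zeta\,\epsilon^{\alpha\beta\gamma}\epsilon^{abc}\sigma_i^\gamma\tau_i^c\,F_i^{\beta b}, \tag{8}
$$

with real constants $\xi$ and $\zeta$, and we define

$$
\kappa=(4\zeta-\xi)/9. \tag{9}
$$

Two standard currents belong to this family.

*Static $\Delta$ current.* Excitation of a $\Delta$ on nucleon $i$ gives the two-body term

$$
-\frac{r_X}{\Delta M}\big[S^\beta T^bS^{\alpha\dagger}T^{a\dagger}+S^\alpha T^aS^{\beta\dagger}T^{b\dagger}\big]F_i^{\beta b},
$$

where $\Delta M=293$ MeV. The constant $r_X$ is $f^*/f$ times the ratio of the $N\Delta$ and $NN$ couplings of the probe. Using $S^\alpha S^{\beta\dagger}=(2\delta^{\alpha\beta}-i\epsilon^{\alpha\beta\gamma}\sigma^\gamma)/3$ and its isospin analog, we find

$$
\xi=-\frac{8r_X}{9\Delta M},\qquad \zeta=\frac{2r_X}{9\Delta M},\qquad
\kappa_X=\frac{16}{81}\frac{r_X}{\Delta M}. \tag{10}
$$

The Goldberger-Treiman relations give $r_A=(f^*/f)^2$. The vector current in Eq. (77) of Ref. [11] corresponds to $r_V=2\sqrt6\,(f^*/f)\,C_3^V/(G_M^p-G_M^n)$.

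*Chiral axial current.* In our normalization, the transverse $c_3$ and $c_4$ terms [16] are

$$
-\frac1{F_\pi^2}\big[2c_3\tau_j^a\,\mathbf k+c_4(\boldsymbol\tau_i\times\boldsymbol\tau_j)^a\,\boldsymbol\sigma_i\times\mathbf k\big]\frac{\boldsymbol\sigma_j\cdot\mathbf k}{k^2+m_\pi^2},
$$

where $\mathbf k$ is the momentum transferred to nucleon $j$. With $f/m_\pi=g_A/2F_\pi$,

$$
\xi=\frac{8c_3}{g_A^2},\qquad\zeta=\frac{4c_4}{g_A^2},\qquad\kappa_A=\frac{8\,(2c_4-c_3)}{9g_A^2}. \tag{11}
$$

The same combination $2c_4-c_3$ governs the normal-ordered Gamow-Teller quenching of Menéndez *et al.* [17].

## 3. The transverse sum rule

### 3.1 The struck nucleon

We first decompose the current with the $P$-wave projectors of Chew and Low [18]. Dropping the label $i$, let

$$
\Pi_1^{\alpha\beta}=\tfrac13\sigma^\alpha\sigma^\beta,\qquad
\Pi_3^{\alpha\beta}=\delta^{\alpha\beta}-\tfrac13\sigma^\alpha\sigma^\beta,
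$$

and similarly in isospin. Their products $P_n$, with $n=11,13,31,33$, are Hermitian, mutually orthogonal projectors that sum to one. We set

$$
d_{11}=\xi-4\zeta,\qquad d_{13}=d_{31}=\xi+2\zeta,\qquad d_{33}=\xi-\zeta,\qquad Z=1-\kappa U.
$$

**Result 1.** *Let $\Lambda$ be a bounded operator commuting with the spin and isospin of the struck nucleon. For any two currents of the form (8),*

$$
j_X^{\alpha a\dagger}\Lambda\,j_Y^{\alpha a}
=9\,Z_X\Lambda Z_Y+\sum_{n\ne11}d_n^Xd_n^Y\,(P_nF)^{\alpha a\dagger}\Lambda\,(P_nF)^{\alpha a}. \tag{12}
$$

*Proof.* We have $i\epsilon^{\alpha\beta\gamma}\sigma^\gamma=2\Pi_1^{\alpha\beta}-\Pi_3^{\alpha\beta}$, and likewise in isospin. The operator multiplying $\zeta$ in Eq. (8) is therefore $-4P_{11}+2P_{13}+2P_{31}-P_{33}$, and the two-body current is $\sum_nd_nP_nF$.

By Eq. (7),

$$
(P_{11}F)^{\alpha a}=\tfrac19\,\sigma^\alpha\tau^a\,\sigma^\beta\tau^bF^{\beta b}=\tfrac19\,\sigma^\alpha\tau^a\,U.
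$$

Since $d_{11}=-9\kappa$, this gives

$$
j^{\alpha a}=\sigma^\alpha\tau^a\,Z+\sum_{n\ne11}d_n(P_nF)^{\alpha a}. \tag{13}
$$

The first term lies in the range of $P_{11}$, because $\Pi_1^{\alpha\beta}\sigma^\beta=\sigma^\alpha$. The projectors commute with $\Lambda$, so all cross terms between channels vanish. Finally, $\sigma^\alpha\tau^a\Lambda\,\sigma^\alpha\tau^a=9\Lambda$. ∎

Thus the only part of the two-body current that can interfere with the one-body current on the same nucleon is proportional to that nucleon's pion-exchange energy. The field $F$ contains all the spectators, so no cluster expansion has been made.

### 3.2 Large momentum transfer

We now show that only same-nucleon terms survive at large $q$. The argument is the usual one for the impulse approximation and $y$ scaling [19]. We give it in full because $j_i$ is a many-body operator.

**Result 2.** *Let $J=\sum_ie^{iqz_i}j_i$, with bounded $j_i$ independent of $q$. In any state,*

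$$
\lim_{q\to\infty}\langle J^\dagger J\rangle=\sum_i\langle j_i^\dagger j_i\rangle. \tag{14}
$$

*Suppose also that $H=K+W$, with $K$ the kinetic energy and $W$ bounded. Then the strength $\langle J^\dagger\delta(\omega+E_0-H)J\rangle\,d\omega$, written in the variable $y=(M/q)(\omega-q^2/2M)$, converges weakly to*

$$
\sum_i\langle j_i^\dagger\,\delta(y-p_i^z)\,j_i\rangle\,dy. \tag{15}
$$

*Proof.* It suffices to treat a pure state $\Psi$. The term $(k,i)$ of $\langle J^\dagger J\rangle$ is the integral of $e^{iq(z_i-z_k)}(j_k\Psi)^\dagger(j_i\Psi)$. A product of two square-integrable functions is integrable. For $k\ne i$ this term therefore vanishes as $q\to\infty$, by the Riemann-Lebesgue lemma. This proves Eq. (14).

For the second statement, the Fourier transform of the strength in $y$ is

$$
\chi_q(s)=\sum_{k,i}\big\langle j_k\Psi\big|\,e^{iq(z_i-z_k)}\,e^{isB_i}\,\big|j_i\Psi\big\rangle,
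\qquad
B_i=p_i^z+\frac MqK+\frac Mq\big(e^{-iqz_i}We^{iqz_i}-E_0\big).
$$

By Duhamel's formula, removing the last term of $B_i$ changes $e^{isB_i}$ by at most $|s|M(\|W\|+|E_0|)/q$ in norm. The remaining exponential is a multiplication in momentum space. By dominated convergence it tends strongly to $e^{isp_i^z}$.

We may thus replace $e^{isB_i}j_i\Psi$ by $e^{isp_i^z}j_i\Psi$. The terms with $k\neq i$ vanish as before, and $\chi_q(s)\to\sum_i\langle j_i^\dagger e^{isp_i^z}j_i\rangle$. Lévy's continuity theorem gives Eq. (15). ∎

Interference terms between two currents follow by applying the result to their sum and difference. Equation (15) shows that final-state interactions drop out. It also shows that the strength counted by the sum rule stays at finite $y$, that is, in the quasielastic region.

### 3.3 The sum rule

Let $\delta U^2$ be the variance of $U_i$, and define

$$
C_n=\tfrac19\big\langle(P_nF_i)^{\alpha a\dagger}(P_nF_i)^{\alpha a}\big\rangle\ge0.
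$$

These quantities do not depend on $i$, by antisymmetry. By Eq. (7), $\langle U_i\rangle=-u$.

**Result 3.** *For any unpolarized $A$-nucleon state,*

$$
\lim_{q\to\infty}S_{XY}(q)=(1+\kappa_Xu)(1+\kappa_Yu)+\kappa_X\kappa_Y\,\delta U^2+\sum_{n\ne11}d_n^Xd_n^YC_n. \tag{16}
$$

*In this limit the interference, defined as the part linear in the two-body couplings, and the full strength satisfy*

$$
I_{XY}=-2(\kappa_X+\kappa_Y)\frac{\langle V_\pi\rangle}{A},
\qquad
S_{XX}\ge(1+\kappa_Xu)^2. \tag{17}
$$

*For two $\Delta$ currents with $r_V,r_A>0$ one also has $S_{VA}\ge(1+\kappa_Vu)(1+\kappa_Au)$. If the state has isospin zero, all these statements hold separately for neutrinos, antineutrinos and the neutral channel.*

*Proof.* The three vectors $e$ form an orthonormal basis. Hence, by Eq. (14),

$$
\lim_{q\to\infty}S_{XY}=\frac1{6A}\sum_i\sum_{\alpha=x,y}{\rm Re}\,\langle j_{X,i}^{\alpha a\dagger}j_{Y,i}^{\alpha a}\rangle.
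$$

The tensor $\langle j_{X,i}^{\alpha a\dagger}j_{Y,i}^{\beta a}\rangle$ does not contain $\mathbf q$. In a rotationally invariant state it is proportional to $\delta^{\alpha\beta}$, so its transverse sum is $2/3$ of its trace. Result 1 with $\Lambda=1$ then gives

$$
\lim_{q\to\infty} S_{XY}=\langle Z_XZ_Y\rangle+\sum_{n\ne11}d_n^Xd_n^YC_n,
$$

which is Eq. (16).

Its last two terms are nonnegative for $X=Y$. They are also nonnegative for two $\Delta$ currents, whose coefficients $d_n$ are proportional. Finally, in an isoscalar state $\langle j^{\alpha a\dagger}j^{\alpha b}\rangle\propto\delta^{ab}$, so the three charge channels coincide. ∎

The same ground-state number thus controls the vector, axial and vector-axial terms of Eq. (4). In particular, the vector-axial term is enhanced whenever the other two are, as Ericson and Martini inferred from the MiniBooNE data [20]. For the couplings of Ref. [11], $f^*/f=C_3^V(0)=2.13$, one has $\kappa_V/\kappa_A=1.04$ at zero momentum transfer. The three enhancements are then nearly equal.

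### 3.4 Finite momentum transfer and other currents

The corrections to Eq. (16) are exactly the terms with $k\ne i$ in Result 2. If $j_i\Psi$ has $m$ square-integrable derivatives, integration by parts shows that they are $O(q^{-m})$.

The two-nucleon part of the correction to $I_{XX}$ can be given in closed form. It arises when the one-body current acts on the partner $j$. For that pair, with $j_2$ the two-body part of Eq. (8),

$$
\sigma_j^{\alpha'}\tau_j^a\,j_2^{\alpha a}
=3\xi\,\sigma_j^{\alpha'}(v\boldsymbol\sigma_j)^\alpha
+2i\zeta\,\boldsymbol\tau_i\!\cdot\!\boldsymbol\tau_j\,\sigma_j^{\alpha'}\big[(v\boldsymbol\sigma_j)\times\boldsymbol\sigma_i\big]^\alpha.
$$

Set $s_\parallel=(\boldsymbol\sigma_i\cdot\hat r)(\boldsymbol\sigma_j\cdot\hat r)$ and $s_\perp=\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j-s_\parallel$. The traces of this tensor along and across $\hat r$ are

$$
t_\parallel=3\xi v_\parallel-2\zeta\,\boldsymbol\tau_i\!\cdot\!\boldsymbol\tau_j\,v_\perp s_\perp,
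\qquad
t_\perp=6\xi v_\perp-2\zeta\,\boldsymbol\tau_i\!\cdot\!\boldsymbol\tau_j\,(2v_\perp s_\parallel+v_\parallel s_\perp).
$$

Let $b_0$ and $b_2$ be the spherical Bessel functions of order 0 and 2, with argument $qr_{ij}$. The angular average of $(1-\hat q\hat q)e^{i\mathbf q\cdot\mathbf r}$ is $\frac23b_0+b_2(\hat r\hat r-\frac13)$. Therefore

$$
I_{\rm pair}(q)=\frac{2}{9A}\sum_{i<j}\big\langle2(b_0+b_2)\,t_\parallel+(2b_0-b_2)\,t_\perp\big\rangle. \tag{18}
$$

For $A=2$ this is the whole correction. For $A>2$ there is also a three-nucleon term. We have not evaluated these corrections, and they need not be small at $q\simeq500$ MeV.

The physical vector current also contains convection, seagull and pion-in-flight terms. These do not change the limit. The magnetic current grows like $q$, so by the Cauchy-Schwarz inequality any term whose action on $\Psi$ stays bounded contributes $O(1/q)$ to the normalized sum rule.

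Boundedness is immediate for the transverse convection current in a state of finite kinetic energy, and for the regulated seagull current. For the pion in flight, let $Y(k^2)$ be the regulated propagator. Assume $|Y'(t)|\le C(1+t)^{-4}$ in fixed units, which holds for the form factors of Eq. (6). Let $k_<\le k_>$ be the magnitudes of the two pion momenta. The transverse kernel is bounded by a constant times

$$
k_<^2k_>\,\frac{|Y(k_>^2)-Y(k_<^2)|}{k_>^2-k_<^2}
\le\frac{C\,k_<^2k_>}{(1+k_<^2)^3(1+k_>^2)}
\le\frac{C\,k_<^2}{(1+k_<^2)^3}.
$$

Its momentum integral, which bounds the operator norm, is finite uniformly in $q$. These terms do matter at moderate $q$. They have no leading-order counterpart in the transverse axial current.

A regulated axial contact term $\sigma_i^\alpha\tau_i^a\sum_jg(r_{ij})$ lies entirely in the 11 channel. It simply adds $\sum_jg(r_{ij})$ to $Z_i$, and we omit it below.

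## 4. NN correlations-MEC interference

We now take $\kappa>0$ and write $I=-4\kappa\langle V_\pi\rangle/A$ for the large-$q$ interference. Its sign has become a question about ground-state energies.

### 4.1 Mean-field nuclei

**Result 4.** *Consider a Slater determinant, averaged over orientations, in which each spatial orbital is occupied by four nucleons. For the interaction (6), $I<0$, whatever the orbitals.*

*Proof.* Let $\rho(\mathbf r,\mathbf r')=\sum_m\phi_m(\mathbf r)\phi_m^*(\mathbf r')$. The direct term of $\langle V_\pi\rangle$ vanishes because the Pauli matrices are traceless. In the exchange term we use ${\rm Tr}\,\tau^b\tau^b=6$ and ${\rm Tr}\,\sigma^\beta\sigma^\gamma=2\delta^{\beta\gamma}$. This gives

$$
\langle V_\pi\rangle=-6\int d^3r\,d^3r'\,|\rho(\mathbf r,\mathbf r')|^2\,{\rm tr}\,v(\mathbf r-\mathbf r')
=-6\int\frac{d^3k}{(2\pi)^3}\,{\rm tr}\,\tilde v(\mathbf k)\sum_{m,m'}\big|\langle\phi_m|e^{i\mathbf k\cdot\mathbf r}|\phi_{m'}\rangle\big|^2. \tag{19}
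$$

The last sum is nonnegative and continuous, and it equals $A/4$ at $k=0$. For Eq. (6), ${\rm tr}\,\tilde v\le0$, with strict inequality at small nonzero $k$. Hence $\langle V_\pi\rangle>0$. ∎

For the integrated large-$q$ strength, this establishes in finite nuclei the sign suggested by Casale *et al.* [11].

Equation (19) also shows the limits of that suggestion. Only the trace of $v$ enters, so the tensor force does not contribute. If the contact part of pion exchange is dropped, as in the Argonne form, then ${\rm tr}\,v(\mathbf r)>0$ for $r>0$. The first expression in Eq. (19) then gives $I>0$. The mean-field sign therefore depends on the short-distance form of the current.

### 4.2 Correlated nuclei

Write the intrinsic Hamiltonian as $H_0+V_\pi$, where $H_0$ contains everything else, including three-nucleon forces. Let $E(\lambda)$ be the bottom of the spectrum of $H_0+\lambda V_\pi$. Whenever a ground state exists, let $I(\lambda)$ be the interference in that state, with the current held fixed.

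**Result 5.** *The function $I(\lambda)$ is nondecreasing, and*

$$
I(1)\ge\frac{4\kappa}{A}\,\big[E(0)-E(1)\big]. \tag{20}
$$

*In particular, the interference is constructive whenever pion exchange lowers the ground-state energy.*

*Proof.* Using the ground state at $\lambda$ as a trial state at $\lambda'$ gives

$$
E(\lambda')\le E(\lambda)+(\lambda'-\lambda)\langle V_\pi\rangle_\lambda.
$$

The choice $\lambda=1$, $\lambda'=0$ gives Eq. (20). Adding the inequality to the one with $\lambda$ and $\lambda'$ exchanged gives $(\lambda'-\lambda)(\langle V_\pi\rangle_{\lambda'}-\langle V_\pi\rangle_\lambda)\le0$. ∎

Results 4 and 5 connect the two regimes. Starting from a saturated mean field with the interaction (6), the interference is negative, and pion-induced correlations can only raise it.

For an isolated nondegenerate ground state, let $E^{(1)}$ and $E^{(2)}$ be the first two perturbative energy shifts. The Hellmann-Feynman theorem gives

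$$
I(\lambda)=-\frac{4\kappa}{A}\big[E^{(1)}+2\lambda E^{(2)}+\dots\big]. \tag{21}
$$

The first term is the one-particle one-hole interference of the mean field. The second is the NN correlations-MEC interference, summed over final states. It is nonnegative and is fixed by the second-order pion-exchange energy. An np-nh model that uses the same pion exchange in its correlations and currents must reproduce this term at large $q$.

## 5. Nuclear targets

### 5.1 Neutrino *vs* antineutrino

For $N\ne Z$, as in argon, the charge channels differ. We split

$$
\langle V_\pi\rangle=V_0+V_{np}+V_{nn}+V_{pp},
$$

where $V_0$ comes from isospin-zero pairs and the other terms from the three isospin-one states.

**Result 6.** *For any unpolarized nucleus, the large-$q$ one-body strengths are $2N/A$ for neutrinos and $2Z/A$ for antineutrinos. The interference for neutrinos, with $X=Y$, is*

$$
I^\nu=\frac4{3A}\Big[\frac{\xi-4\zeta}{3}V_0+\xi V_{np}-4\zeta V_{nn}\Big]. \tag{22}
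$$

*For antineutrinos, $V_{nn}$ is replaced by $V_{pp}$.*

*Proof.* The one-body statement follows from $(e^*\!\cdot\boldsymbol\tau)(e\cdot\boldsymbol\tau)=1-\eta\tau^3$.

Let $h^b=\sigma^\beta F^{\beta b}$. We use $\sigma^\alpha\epsilon^{\alpha\beta\gamma}\sigma^\gamma=-2i\sigma^\beta$ and $i\epsilon^{abc}\tau^c=\tau^a\tau^b-\delta^{ab}$ to obtain

$$
\sigma^\alpha(e^*\!\cdot\boldsymbol\tau)\,j_2^{\alpha e}
=(\xi+2\zeta)(e^*\!\cdot\boldsymbol\tau)(e\cdot\mathbf h)-2\zeta(1-\eta\tau^3)\,\boldsymbol\tau\cdot\mathbf h.
$$

Its Hermitian part, summed over the struck nucleon, is

$$
\sum_{i<j}(\boldsymbol\sigma_i\cdot v\boldsymbol\sigma_j)\Big\{(\xi+2\zeta)(\tau_i^1\tau_j^1+\tau_i^2\tau_j^2)
-2\zeta\big[2\,\boldsymbol\tau_i\!\cdot\!\boldsymbol\tau_j-\eta(\tau_i^3+\tau_j^3)\big]\Big\}.
$$

For $\eta=1$ the braces equal $\boldsymbol\tau_i\cdot\boldsymbol\tau_j$ times $\frac23(\xi-4\zeta)$, $2\xi$, $-8\zeta$ and $0$ on the isospin-zero, $np$, $nn$ and $pp$ states, respectively. Changing the sign of $\eta$ exchanges $nn$ and $pp$.

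Finally we multiply by $1/2A$ for the normalization, by $2/3$ for the transverse projection, and by 2 for the two cross terms. ∎

For the $\Delta$ current this becomes

$$
I^\nu=-\frac{4\kappa}{A}\Big[V_0+\tfrac32(V_{np}+V_{nn})\Big],
\qquad
I^\nu-I^{\bar\nu}=-\frac{6\kappa}{A}(V_{nn}-V_{pp}). \tag{23}
$$

Neutron-proton pairs thus add the same interference strength in both modes. Relative to the one-body strength, their contribution in $^{40}$Ar is larger for antineutrinos by the factor $N/Z=11/9$. This nuclear asymmetry is absent for isospin-zero carbon and oxygen, and it is relevant to CP violation searches.

### 5.2 Mass dependence

Equation (17) reduces the mass dependence of the interference to that of $\langle V_\pi\rangle/A$. The interference strength grows linearly with $A$ once this energy saturates.

In Table 1 we insert the Green's function Monte Carlo values for the Argonne $v_{18}$ plus Urbana IX Hamiltonian, listed in Table I of Ref. [21]. We neglect their small charge dependence and take the current to have the Argonne regulator. We use two couplings:

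- $f^*/f=2.13$, which gives $\kappa_A=3.06$ GeV$^{-1}$;
- the quark-model value $(f^*/f)^2=72/25$, which gives $\kappa_A=1.94$ GeV$^{-1}$.

**Table 1.** Charge-averaged axial interference and lower bound on the axial sum rule at large $q$. Quark-model values are in parentheses.

| Nucleus | $-\langle V_\pi\rangle$ (MeV) | $u$ (MeV) | $I_{AA}$ | Lower bound on $S_{AA}$ |
|---|---|---|---|---|
| $^2$H | 21.28 | 21.3 | 0.13 (0.08) | 1.13 (1.08) |
| $^3$H | 43.8 | 29.2 | 0.18 (0.11) | 1.18 (1.11) |
| $^4$He | 99.4 | 49.7 | 0.30 (0.19) | 1.32 (1.20) |
| $^6$Li | 128.9 | 43.0 | 0.26 (0.17) | 1.28 (1.17) |
| $^7$Li | 152.5 | 43.6 | 0.27 (0.17) | 1.28 (1.17) |
| $^8$Be | 224.1 | 56.0 | 0.34 (0.22) | 1.37 (1.22) |

The rise from $A=3$ to $A=4$ parallels the one seen in electron scattering. The size is comparable to the 20–40% transverse excess observed in heavier nuclei [8]. These comparisons are only qualitative, since the data are at finite $q$ and include the other vector currents. The corresponding entries for carbon, oxygen and argon require only a ground-state calculation.

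### 5.3 Hadron information

Result 1 also holds when $\Lambda$ selects the momentum of the struck nucleon. Consider the response averaged over the three spin directions and the three charge channels. By Eq. (15), its scaling function is $\int d^3k\,\delta(y-k_z)\,n_{\rm eff}(\mathbf k)$, and Eq. (12) gives

$$
n_{\rm eff}(\mathbf k)\ge\big\langle Z_i\,\delta(\mathbf k-\mathbf p_i)\,Z_i\big\rangle. \tag{24}
$$

The amplitude on the right has a simple form. Write $H=p_i^2/2M+H_{A-1}+U_i+U_i'$, where $U_i'$ collects the other interactions of nucleon $i$. Let $f$ be an eigenstate of $H_{A-1}$ with removal energy $E=E_f-E_0$. In the nuclear rest frame, projecting $(H-E_0)\Psi=0$ on $\langle\mathbf k,f|$ gives

$$
\langle\mathbf k,f|Z_i|\Psi\rangle=\Big[1+\kappa\Big(E+\frac{k^2}{2M}\Big)\Big]\langle\mathbf k,f|\Psi\rangle+\kappa\,\langle\mathbf k,f|U_i'|\Psi\rangle. \tag{25}
$$

This identity is exact. Neglecting $U_i'$ is an uncontrolled approximation, but an instructive one. The 11 channel then has the ordinary spectral function multiplied by $[1+\kappa(E+k^2/2M)]^2$. This places the largest relative enhancement on nucleons far off shell, which are typically emitted with a correlated partner.

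## 6. Conclusions

The interference between one-body and two-body currents has been a main source of disagreement among np-nh models. For the static $\Delta$ current and the chiral $c_3$, $c_4$ currents, we have shown that its integrated large-$q$ strength is the pion-exchange energy per nucleon times a known constant.

This relation holds for any nucleus and any correlations. It bounds the full transverse strength from below, accounts for the opposite signs of saturated mean-field and correlated states, and fixes the neutrino-antineutrino difference of the interference.

Three effects remain outside the sum rule: the finite-$q$ terms of Section 3.4, the energy dependence of the $\Delta$ propagator, and relativistic corrections. For this reason it does not decide between the finite-$q$, one-nucleon emission calculations of Refs. [11, 12]. It does give every model a benchmark in the nonrelativistic static limit that can be computed from the ground state alone.
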